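\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{A short proof of Voisin's vanishing theorem\\ for Segre classes of tautological bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voisin determined the top Segre classes of tautological bundles on Hilbert schemes of surfaces
from two vanishing theorems, one for a $K3$ surface and one for its blow-up at a point.
We show that the positivity needed on the blow-up follows from the positivity on the $K3$ surface
by a linear algebra argument which is valid on every surface.
The $K3$ case is a dimension count for an isotropic subspace.
This proves both theorems without constructing any rank $2$ sheaf.
\end{abstract}

{\bf Classification}. 14N10 (primary), 14C05, 14J28 (secondary).

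\section{Introduction}

Consider a line bundle $H$ on a smooth complex projective surface $S$.
As $Z$ runs through the Hilbert scheme $S^{[k]}$, the spaces $H^0(H_{\mid Z})$ form
a vector bundle $\mathcal{H}_{[k]}$ of rank $k$.
Its total Segre class is $s(\mathcal{H}_{[k]})=c(\mathcal{H}_{[k]})^{-1}$, and we are concerned with the numbers
$$s_k(S,H)=\int_{S^{[k]}}s_{2k}(\mathcal{H}_{[k]}).$$
This note gives short proofs of the two main theorems of Voisin's paper \cite{voisin}.
The first one is originally due to Marian, Oprea and Pandharipande \cite{MOP}.

\begin{theo}\label{theoK3}
If $S$ is a $K3$ surface and $H^2=2g-2$, then $s_k(S,H)=2^k\binom{g-2k+1}{k}$.
\end{theo}

For the second one, let $\tau:\widetilde{S}\rightarrow S$ denote the blow-up of an arbitrary point $x\in S$,
and let $E$ be the exceptional curve.

\begin{theo}\label{theoblow}
Let $S$ be a $K3$ surface with ${\rm Pic}\,S=\mathbb{Z}L$, where $L$ is ample and $L^2=2g-2$. Suppose that
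$$k\geq 2,\qquad k-1\leq l\leq 2k-2,\qquad g-\frac{l(l+1)}{2}=3k-2.$$
Then $s_k(\widetilde{S},\tau^*L(-lE))=0$.
\end{theo}

Voisin's statement consists of the cases $l=k-1$ and $l=k$.
It was noted in \cite{MOPlehn} that her method also covers the other values of $l$.

These two theorems govern all surfaces, because of the following result of Ellingsrud, G\"ottsche and Lehn
\cite[Theorem 4.2]{egl}. Put $d=H^2$, $\pi=H\cdot K_S$, $\kappa=K_S^2$ and $e=c_2(S)$.
There are linear forms $\gamma_k$ on $\mathbb{Q}^4$, independent of $(S,H)$, such that
\begin{equation}\label{equniv}
\sum_{k\geq 0}s_k(S,H)z^k=\exp\Big(\sum_{k\geq 1}\gamma_k(d,\pi,\kappa,e)\,z^k\Big).
\end{equation}
Voisin showed that her results determine the $\gamma_k$.
Lehn's conjectural formula \cite{lehn} for the series (\ref{equniv}) then followed from a residue computation,
made in \cite{MOPlehn} and independently by Szenes and Vergne.

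We keep Voisin's strategy, which obtains the vanishing from global generation of $\mathcal{H}_{[k]}$.
Following her terminology, we call $H$ {\it $k$-ample} if $H^0(S,H)\rightarrow H^0(H_{\mid Z})$ is onto
for every subscheme $Z$ of length at most $k$; the usual name is $(k-1)$-very ample.
The difficulty is to prove $k$-ampleness. In \cite{voisin} this is done by the method of
Lazarsfeld \cite{laz} and Reider \cite{reider}: one builds a rank $2$ sheaf, produces a degenerate
(twisted) endomorphism, and excludes each possibility for its kernel or image.
The method is applied once on $S$ and twice on $\widetilde{S}$.
The later $k$-ampleness results for $\widetilde{S}$ in \cite{FS} and \cite{oprea} also rest on Reider's method.

Our main observation is that the work on $\widetilde{S}$ can be replaced by the following elementary statement,
which has nothing to do with $K3$ surfaces.

\begin{theo}\label{theotransfer}
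Let $L$ be a line bundle on any smooth connected projective surface $S$, and let $k\geq 1$ and $l\geq k-1$.
If $L$ is $N$-ample for
$$N=k+\Big\lfloor \frac{(l+1)^2}{4}\Big\rfloor,$$
then $H=\tau^*L(-lE)$ is $k$-ample, and $h^0(\widetilde{S},H)=h^0(S,L)-\frac{l(l+1)}{2}$.
\end{theo}

The obvious bound is $N=k+\frac{l(l+1)}{2}$, the total number of conditions imposed on the sections of $L$,
and it is too large for our purpose. We gain a factor of about $2$ because any single linear relation among these conditions
already holds on a much shorter subscheme.
This device comes from the theory of cactus rank. The passage from a linear form to a Gorenstein subscheme
is used by Buczy\'nska and Buczy\'nski \cite{BB}, and Bernardi and Ranestad \cite{BR} bound the length of such a subscheme
by cutting a Hankel matrix at the middle degree. For $l=1$, Theorem \ref{theotransfer} is the classical
statement about inner projections, and \cite{HTT} has a related result for tensor products.
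We know of no reference for the general case.

The paper is organized as follows. Section \ref{secK3} proves the required ampleness on the $K3$ surface itself,
again without rank $2$ sheaves, and Section \ref{secformula} deduces Theorem \ref{theoK3}.
Theorems \ref{theotransfer} and \ref{theoblow} are proved in Section \ref{secblow}.
For completeness, Section \ref{secall} recalls how all Segre numbers follow.
The proof of Theorem \ref{theoblow} uses nothing beyond Serre duality, Riemann--Roch and Kodaira vanishing.
Sections \ref{secformula} and \ref{secall} use in addition, as \cite{voisin} does, formula (\ref{equniv}) and
the existence for each $g\geq 2$ of a $K3$ surface whose Picard group is generated by an ample class of square $2g-2$.

\section{Geometric vanishing on $K3$ surfaces}\label{secK3}

We begin with Voisin's criterion.

\begin{lemm}\label{lecrit}
If $H$ is $k$-ample and $h^0(S,H)<3k$, then $s_k(S,H)=0$.
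\end{lemm}

\begin{proof}
The evaluation map $H^0(S,H)\otimes\mathcal{O}_{S^{[k]}}\rightarrow \mathcal{H}_{[k]}$ is onto.
Its kernel is a vector bundle of rank less than $2k$, with total Chern class $s(\mathcal{H}_{[k]})$.
\end{proof}

The next statement is known: see \cite{knutsen}, \cite{voisin}, and \cite{MOPhigher} for a proof by stability.
The proof below is an infinitesimal version of the familiar fact that a projective space in $S^{[m]}$ is
isotropic for Mukai's symplectic form \cite{mukai}.

\begin{prop}\label{proK3}
Let $S$ be a $K3$ surface with ${\rm Pic}\,S=\mathbb{Z}L$, where $L$ is ample and $L^2=2g-2$, so that $h^0(S,L)=g+1$.
If $2N\leq g+1$, then $L$ is $N$-ample.
\end{prop}

\begin{proof}
Suppose that $H^0(S,L)\rightarrow H^0(L_{\mid W})$ is not onto for some $W$ of length $m\leq N$,
and put $F=\mathcal{I}_W\otimes L$. Then
\begin{equation}\label{eqmany}
h^0(F)\geq g+2-m>m,
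\end{equation}
and $H^1(F)\neq 0$. Serre duality gives a nonzero class $\epsilon\in {\rm Ext}^1(F,\mathcal{O}_S)$.
Consider the linear map
$$\mu:H^0(F)={\rm Hom}(\mathcal{O}_S,F)\longrightarrow {\rm Ext}^1(F,F),\qquad \sigma\mapsto\sigma\circ\epsilon.$$
The target has dimension $2m$, since $\chi(F,F)=2-2m$ and the dual spaces ${\rm Hom}(F,F)$ and ${\rm Ext}^2(F,F)$
have dimension $1$. By Serre duality, composition is a nondegenerate pairing on it, with values in ${\rm Ext}^2(F,F)$.
We have
$$\mu(\sigma)\circ\mu(\sigma')=\sigma\circ(\epsilon\circ\sigma')\circ\epsilon=0,$$
because $\epsilon\circ\sigma'\in H^1(\mathcal{O}_S)=0$.
So the image of $\mu$ is isotropic and has dimension at most $m$.
To contradict (\ref{eqmany}), it remains to see that $\mu$ is injective.

Let $\sigma\neq 0$. The curve $C\in|L|$ defined by $\sigma$ is integral, as $L$ generates ${\rm Pic}\,S$.
The quotient $G=F/\sigma\mathcal{O}_S\subset L_{\mid C}$ is a torsion free sheaf of rank $1$ on $C$.
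Its endomorphisms form a finite dimensional subalgebra of the function field of $C$, so they are scalars.
Any morphism $\phi:F\rightarrow G$ factors through $G$. Indeed, away from $W$ the section $\sigma$ lies in $\mathcal{I}_CF$,
so $\phi(\sigma)$ has finite support and is therefore zero.
Thus the first arrow of the exact sequence
$${\rm Hom}(F,F)\rightarrow{\rm Hom}(F,G)\rightarrow{\rm Ext}^1(F,\mathcal{O}_S)
\xrightarrow{\ \sigma\circ\ }{\rm Ext}^1(F,F)$$
is onto. The last arrow is then injective, and $\sigma\circ\epsilon\neq 0$.
\end{proof}

Taking $N=k$ and applying Lemma \ref{lecrit}, we get for these surfaces
\begin{equation}\label{eqvanK3}
s_k(S,L)=0\quad\text{when}\quad 2k-1\leq g\leq 3k-2.
\end{equation}

\section{Proof of Theorem \ref{theoK3}}\label{secformula}

We count roots, as is done in \cite{MOPhigher}. We have $s_0=1$ and $s_1=d$, which settles the cases $k\leq 1$
and shows that $\gamma_1=d$. For a $K3$ surface, $(d,\pi,\kappa,e)=(2g-2,0,0,24)$.
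By (\ref{equniv}), $s_k(S,H)$ is therefore a polynomial in $g$ with leading term $(2g)^k/k!$.
For $k\geq 2$, it has the $k$ roots $2k-1,\ldots,3k-2$ by (\ref{eqvanK3}).
The polynomial $2^k\binom{g-2k+1}{k}$ has the same leading term and the same roots, so the two are equal. \qed

\section{Geometric vanishing on the blow-up}\label{secblow}

\begin{proof}[Proof of Theorem \ref{theotransfer}]
Fix a nonempty subscheme $Z\subset\widetilde{S}$ of length at most $k$, and put $B=H^0(\mathcal{O}_Z)$.
Choose an affine open set ${\rm Spec}\,R\subset S$ which contains $x$ and $\tau(Z)$ and on which $L$ is trivial.
We view $V=H^0(S,L)$ as a subspace of $R$. If $\mathfrak{m}\subset R$ is the ideal of $x$, then
$H^0(\widetilde{S},H)=V\cap\mathfrak{m}^l$.

A general $f\in\mathfrak{m}$ generates $\mathcal{O}(-E)$ at each point of $Z$, so that $Z$ is a closed subscheme of
the chart ${\rm Spec}\,R[\mathfrak{m}/f]$ of the blow-up. Restriction of sections of $\mathcal{O}(-iE)$ to $Z$
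is then the $R$-linear map
$$r_i:\mathfrak{m}^i\rightarrow B,\qquad u\mapsto (u/f^i)_{\mid Z}.$$
Its kernel $J_i$ is an ideal of $R$, and
\begin{equation}\label{eqJ}
\dim R/\mathfrak{m}^i=\frac{i(i+1)}{2},\qquad \dim R/J_i\leq k+\frac{i(i+1)}{2},\qquad J_i\,\mathfrak{m}^j\subset J_{i+j}.
\end{equation}

First, $r_l$ is onto. Indeed, the images $B_i$ of the $r_i$ form an increasing chain of subspaces which contain $1$
and have union $B$. Since $B_{i+1}$ is spanned by $B_1B_i$, the chain is strictly increasing until it reaches $B$.
As $\dim B\leq k\leq l+1$, we get $B_l=B$.

The main point is the equality
\begin{equation}\label{eqkey}
V+J_l=R.
\end{equation}
If it fails, there is a nonzero linear form $\lambda$ on $R$ which vanishes on $V+J_l$. Let
$$I=\{u\in R:\ \lambda(uv)=0\ \text{for all}\ v\in R\}.$$
This is an ideal containing $J_l$, so $n=\dim R/I$ is finite.
As $\lambda$ vanishes on $V+I$, the map $V\rightarrow R/I$ is not onto. Since $L$ is $N$-ample, this forces $n>N$.

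On the other hand, $(u,v)\mapsto\lambda(uv)$ is a nondegenerate bilinear form on $R/I$.
Take $i=\lfloor l/2\rfloor$ and $j=\lceil l/2\rceil$.
The images of $J_i$ and $\mathfrak{m}^j$ in $R/I$ are orthogonal, because $J_i\,\mathfrak{m}^j\subset J_l$.
Their codimensions thus add up to at least $n$, and (\ref{eqJ}) gives
$$n\leq k+\frac{i(i+1)}{2}+\frac{j(j+1)}{2}=k+\Big\lfloor \frac{(l+1)^2}{4}\Big\rfloor=N.$$
This contradiction proves (\ref{eqkey}).

As $J_l\subset\mathfrak{m}^l$, it follows from (\ref{eqkey}) that $(V\cap\mathfrak{m}^l)+J_l=\mathfrak{m}^l$.
Hence $r_l(V\cap\mathfrak{m}^l)=B$, which says that $H^0(\widetilde{S},H)\rightarrow H^0(H_{\mid Z})$ is onto.
It also follows that $V+\mathfrak{m}^l=R$, so $V\cap\mathfrak{m}^l$ has codimension $\frac{l(l+1)}{2}$ in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoblow}]
Let $N$ be as in Theorem \ref{theotransfer}. Since $l+1<2k$, we have
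$$2N\leq 2k+\frac{l+1}{2}+\frac{l(l+1)}{2}<3k+\frac{l(l+1)}{2}=g+2.$$
So $L$ is $N$-ample by Proposition \ref{proK3}. By Theorem \ref{theotransfer}, the line bundle $\tau^*L(-lE)$ is $k$-ample,
and its space of sections has dimension $g+1-\frac{l(l+1)}{2}=3k-1$. Lemma \ref{lecrit} gives the vanishing.
\end{proof}

\section{Segre numbers of arbitrary surfaces}\label{secall}

Nothing in this section is new; the arguments are adapted from \cite{voisin} and \cite{MOPlehn}.
For $k\geq 2$, apply (\ref{eqvanK3}) with $g=2k-1,\,2k$ and Theorem \ref{theoblow} with $l=k-1,\,k$.
We find that $s_k$ vanishes when $(d,\pi,\kappa,e)$ is one of
\begin{equation}\label{eqfour}
\begin{gathered}
(4k-4,0,0,24),\qquad (4k-2,0,0,24),\\
(7k-7,k-1,-1,25),\qquad (7k-6,k,-1,25).
\end{gathered}
\end{equation}

\begin{prop}\label{prodet}
These vanishings and the equality $s_1=d$ determine the series (\ref{equniv}).
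\end{prop}

\begin{proof}
We have $\gamma_1=d$, and $s_k-\gamma_k$ is a universal polynomial in $\gamma_1,\ldots,\gamma_{k-1}$.
By induction on $k$, the vanishings prescribe the values of the linear form $\gamma_k$ on the four vectors (\ref{eqfour}).
These vectors are a basis of $\mathbb{Q}^4$.
\end{proof}

\begin{coro}[Lehn's formula]
Put $\chi=\frac{\kappa+e}{12}$, $a=\pi-2\kappa$, $b=d-2\pi+\kappa+3\chi$ and $c=\frac{d-\pi}{2}+\chi$. Then
$$\sum_{k\geq0}s_k(S,H)z^k=\frac{(1-w)^a(1-2w)^b}{(1-6w+6w^2)^c},\quad\text{where}\quad
z=\frac{w(1-w)(1-2w)^4}{(1-6w+6w^2)^3}.$$
\end{coro}

\begin{proof}
Let $\Phi$ be the proposed series. Its logarithm is linear in $(d,\pi,\kappa,e)$,
so it suffices to check the conditions of Proposition \ref{prodet}.
Introduce a variable $t$ by $(1-2w)^{-1}=\rho=\sqrt{(1+6t)/(1+2t)}$. Then $1-6w+6w^2=(1+6t)^{-1}$, and
$$z=t(1+2t)^2,\qquad dz=(1+2t)^2\rho^2\,dt,\qquad
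\Phi=\Big(\frac{1+\rho}{2}\Big)^a\rho^{\kappa-\chi}(1+2t)^c.$$
As $\rho=1+2t+\cdots$, the coefficient of $z$ in $\Phi$ is $a+2(\kappa-\chi)+2c=d$.
Changing variables in the residue of $\Phi\,dz/z^{k+1}$ shows that the coefficient of $z^k$ in $\Phi$
is the coefficient of $t^k$ in
\begin{equation}\label{eqres}
\Big(\frac{1+\rho}{2}\Big)^a\rho^{\kappa-\chi+2}(1+2t)^{c-2k}.
\end{equation}
Let $k\geq 2$. For the first two vectors of (\ref{eqfour}), the expression (\ref{eqres}) is $1$ or $1+2t$,
and the coefficient vanishes. For the last two, it is
$$2^{-l-2}\,\frac{(1+\rho)^{l+2}}{\rho}\,(1+2t)^{k-1},\qquad l=k-1,\,k.$$
Since $(1-\rho)^{l+2}$ is divisible by $t^{k+1}$, we may subtract it from the numerator without changing the coefficient of $t^k$.
The fraction then becomes a polynomial in $\rho^2$ of degree $\lfloor (l+1)/2\rfloor\leq k-1$.
Its product with $(1+2t)^{k-1}$ is a polynomial in $t$ of degree at most $k-1$, so the coefficient vanishes again.
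\end{proof}

\end{document}
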